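\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\PG{{\rm PG}}
\def\N{{\rm N}}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Tr{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Large partial spreads of Hermitian polar spaces\\
from cones and norm classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\mu(n,q)$ be the largest size of a partial spread of $\cH(2n-1,q^2)$, $n$ even, so that $\mu(n,q)-1$ is the largest size of a code of Hermitian matrices of order $n$ with minimum rank distance $n$. The best known infinite families have about $\frac32q^n$ elements if $n\equiv2\pmod4$, and only $q^n+2$ if $n\equiv 0\pmod 4$. We show that neither value is asymptotically optimal. By means of cones over exterior sets, we prove that $(\mu(2,q)-1)/q^2$ cannot decrease when the field is extended. The bases of the cones come from partial ovoids of $\cQ^-(5,p)$ with $2(p^2-1)$ points, where $p\equiv3\pmod 4$ is a prime. This gives $\mu(n,q)\ge(2-3/p^2)q^n+1$ for all powers $q$ of $p$ and all $n\equiv2\pmod4$. A second construction, based on norm classes, gives $\mu(n,q)>\frac43q^n$ and $\mu(n,q)\ge\bigl(\frac{13}8-O(1/q)\bigr)q^n$ for every $q$ and every even $n$.
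\end{abstract}

\section{Introduction}

Rank distance codes whose words are alternating, symmetric or Hermitian matrices have a long history in coding theory. In finite geometry they appear as sets of generators of a polar space with small pairwise intersections. In particular, Hermitian matrices of order $n$ with invertible differences describe partial spreads of the Hermitian polar space $\cH(2n-1,q^2)$.

Let $\mu(n,q)$ denote the largest size of such a partial spread. For odd $n$, Vanhove \cite{Van} proved that $\mu(n,q)=q^n+1$, and this value is reached by additive codes. For even $n$, non-additive codes do better, and the problem is to understand by how much. The known constructions leave two questions open.
\begin{itemize}
\item[(a)] If $n\equiv2\pmod 4$, the partial spreads of Aguglia, Cossidente and Ebert \cite{ACE} and of Cossidente, Marino and Pavese \cite{CMP} have about $\frac32q^n$ elements. Is $\frac32$ the right constant?
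\item[(b)] If $n\equiv0\pmod4$, the best general construction has $q^n+2$ elements \cite{GLSV,Sch}. Are additive codes asymptotically optimal in this case?
\end{itemize}
In this paper, we will answer both questions in the negative. We will prove that
\[
\mu(n,q)\ge\Bigl(2-\frac3{p^2}\Bigr)q^n+1
\]
if $n\equiv2\pmod4$ and $q$ is a power of a prime $p\equiv3\pmod4$, and that
\[
\mu(n,q)\ge\max\Bigl\{\frac43,\ \frac{13}8-\frac5{4(q+1)}\Bigr\}(q^n-1)
\]
for all $q$ and all even $n$. We do not determine $\mu(n,q)$, whose order of magnitude remains unknown.

Our starting point is the method by which Durante, Grimaldi and Longobardi \cite{DGL} obtained non-linear MRD codes. They project the forbidden variety from a subspace which misses it, choose a non-linear exterior set in the image, and take the cone over this set. Here the vertex will be a subspace over a subfield, chosen so that the image is the same problem over that subfield. In this way a good code over one field produces good codes over all its extensions. Our second construction borrows the other ingredient of \cite{DGL}, the selection of codewords according to the norm of a parameter.

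Section \ref{sec2} reviews the known results and Section \ref{sec3} translates the problem into the language of exterior sets. The bases of the cones are built in Section \ref{sec4} and the cones in Section \ref{sec5}. Section \ref{sec6} contains the construction for arbitrary even $n$. In Section \ref{sec7} the bounds are collected and compared with the earlier ones.

\section{Preliminary notions and known results}\label{sec2}

Let $q$ be a prime power. A matrix $A=(a_{ij})$ over $\F_{q^2}$ is \emph{Hermitian} if $a_{ji}=a_{ij}^q$ for all $i,j$. A set of Hermitian matrices of order $n$ is a \emph{$d$-code} if $\rk(A-B)\ge d$ for any two distinct members $A,B$. It is \emph{additive} if it is closed under addition.

Consider a vector space of dimension $2n$ over $\F_{q^2}$ with a non-degenerate Hermitian form. Its totally isotropic subspaces of dimension $n$ are the \emph{generators} of $\cH(2n-1,q^2)$. Two generators are \emph{disjoint} if they share only the zero vector, and a \emph{partial spread} is a set of pairwise disjoint generators.

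\begin{lem}\cite[Lemma 1]{GLSV}\label{code}
There is an $n$-code consisting of $M$ Hermitian matrices of order $n$ over $\F_{q^2}$ if and only if $\cH(2n-1,q^2)$ has a partial spread of size $M+1$.
\end{lem}

\noindent\textit{2.1 Additive codes}\medskip

\noindent K.-U. Schmidt \cite{Sch} proved that an additive $d$-code has at most $q^{n(n-d+1)}$ elements, and that for odd $d$ this holds for all codes. He attained the bound except when $n,d$ are even and $4\le d\le n-2$. The remaining case has recently been solved by Santonastaso and Zhou \cite{SZ}. In particular, the largest additive $n$-codes have size $q^n$.\medskip

\noindent\textit{2.2 Upper bounds}\medskip

\noindent Let $n$ be even. Then $\mu(n,q)\le(q^{2n}-1)/(q+1)+1$, see \cite{Ihr,Sch}, and $\mu(2,q)\le(q^3+q+2)/2$ by \cite{DKMS}. Ihringer, Sin and Xiang \cite{ISX} showed that $\mu(2,p^h)\le((2p^3+p)/3)^h+1$ for $p$ prime.\medskip

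\noindent\textit{2.3 Non-additive codes}\medskip

\noindent For all even $n$ one has $\mu(n,q)\ge q^n+2$, see \cite{GLSV} and \cite[Theorem 6]{Sch}. If $n\equiv2\pmod4$, then
\begin{equation}\label{old}
\mu(n,q)\ge\frac{3q^n-q^{n/2}}2+1.
\end{equation}
This is due to \cite{ACE} for $n=2$ and to \cite{CMP} in general. For $n=2$ and $q$ odd there is a variant of size $(3q^2+1)/2$, see \cite{Cool}.

Larger examples are known for some small parameters, mostly from computer searches \cite{CF,Cool,MSch}. For instance $\mu(4,2)\ge38$, see \cite{MSch,CMP}. We shall use the fact that there is a $2$-code of $47$ Hermitian matrices of order $2$ over $\F_{25}$, see \cite{MSch} and \cite[Section 3]{Sch}; that is,
\begin{equation}\label{five}
\mu(2,5)\ge48.
\end{equation}
For the parallel problem on symmetric matrices we refer to \cite{CMP,MZ}.

\section{Exterior sets of elliptic quadrics}\label{sec3}

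Let $Q$ be a quadratic form on an $\F_q$-space $V$ of dimension $2k$, whose polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate. We recall some standard facts, see e.g. \cite{Taylor}. Up to isometry there are two such spaces, the \emph{hyperbolic} and the \emph{elliptic} one. The number of zeros of $Q$ is
\[
q^{2k-1}+q^k-q^{k-1}\qquad\text{and}\qquad q^{2k-1}-q^k+q^{k-1},
\]
respectively. In the elliptic case each non-zero value is taken $q^{2k-1}+q^{k-1}$ times. An orthogonal sum of two spaces is elliptic precisely when exactly one summand is. An elliptic form remains elliptic over extensions of odd degree. Finally, if $Q$ vanishes on a subspace $W$, then any complement of $W$ in $W^\perp$ is non-degenerate and has the same type as $V$.

\begin{defn}
A subset $\cE$ of $V$ is an \emph{exterior set} with respect to $Q$ if $Q(x-y)\ne0$ for all distinct $x,y\in\cE$.
\end{defn}

If $V$ is regarded as the affine part of $\PG(2k,q)$, this means that no line through two points of $\cE$ meets the quadric $Q=0$ at infinity. So the terminology agrees with \cite{DGL}.

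An elliptic form in six variables defines the quadric $\cQ^-(5,q)$. A \emph{partial ovoid} is a set of its points, no two of which are orthogonal.

\begin{lem}\label{dict}
The largest exterior set of a $4$-dimensional elliptic space over $\F_q$ has size $\mu(2,q)-1$. Moreover, if $\cO$ is a partial ovoid of $\cQ^-(5,q)$, then $\mu(2,q)\ge|\cO|$.
\end{lem}

\begin{proof}
The Hermitian matrices $\left(\begin{smallmatrix}a&z\\z^q&b\end{smallmatrix}\right)$ form a $4$-dimensional space over $\F_q$ on which the determinant $ab-z^{q+1}$ is an elliptic form. Its exterior sets are the $2$-codes, so the first claim follows from Lemma \ref{code}.

Let $\langle f\rangle\in\cO$ and choose $e$ with $Q(e)=0$ and $B(e,f)=1$. The space $\langle e,f\rangle^\perp$ is elliptic of dimension $4$. Any other point of $\cO$ is spanned by a unique vector $e+x-Q(x)f$ with $x\in\langle e,f\rangle^\perp$. Since
\[
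B\bigl(e+x-Q(x)f,\ e+y-Q(y)f\bigr)=-Q(x-y),
\]
these vectors $x$ form an exterior set of size $|\cO|-1$.
\end{proof}

We need two well-known instances of field reduction.

\begin{lem}\label{transfer}
Let $Q$ be an elliptic form on a $4$-dimensional space $V$ over $\F_{q^s}$ and let $\lambda:\F_{q^s}\to\F_q$ be a non-zero $\F_q$-linear map. Then $Q_\lambda=\lambda\circ Q$ is an elliptic form on the $4s$-dimensional $\F_q$-space $V$.
\end{lem}

\begin{proof}
For $x\ne0$ the map $B(x,\cdot)$ is onto $\F_{q^s}$, hence $\lambda\circ B$ is non-degenerate. The number of zeros of $Q_\lambda$ is
\[
(q^{3s}-q^{2s}+q^s)+(q^{s-1}-1)(q^{3s}+q^s)=q^{4s-1}-q^{2s}+q^{2s-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{reduction}
If $m$ is odd, then $\mu(nm,q)\ge\mu(n,q^m)$.
\end{lem}

\begin{proof}
As $m$ is odd, $x\mapsto x^{q^m}$ induces $x\mapsto x^q$ on $\F_{q^2}$. So, composing a non-degenerate Hermitian form on $\F_{q^{2m}}^{2n}$ with the trace to $\F_{q^2}$, we get a non-degenerate Hermitian form in dimension $2nm$ over $\F_{q^2}$. Disjoint generators of the first form are disjoint generators of the second.
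\end{proof}

\section{Partial ovoids arising from sums of six squares}\label{sec4}

Let $p\equiv3\pmod4$ be a prime. Since $-1$ is not a square in $\F_p$, the form $X_1^2+\cdots+X_6^2$ is elliptic. Consider the set of integer vectors
\[
\mathcal X_p=\bigl\{x\in\Z^6:\ x_1^2+\cdots+x_6^2=2p,\ \ x_1x_2\cdots x_6\equiv1\pmod4\bigr\}.
\]
Their coordinates are odd and smaller than $p$ in absolute value. Hence each of them, reduced modulo $p$, spans a point of $\cQ^-(5,p)$. Let $\cO_p$ be the set of these points. To count them we use the classical formula for sums of six triangular numbers, in the following form.

\begin{thm}[see \cite{ORW}]\label{jacobi}
Let $M\equiv3\pmod4$ be a positive integer. The number of solutions of $x_1^2+\cdots+x_6^2=2M$ in positive odd integers is
\[
\frac18\Biggl(\sum_{d\mid M,\ d\equiv3\,(4)}d^2-\sum_{d\mid M,\ d\equiv1\,(4)}d^2\Biggr).
\]
\end{thm}

\begin{thm}\label{six}
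The set $\cO_p$ is a partial ovoid of $\cQ^-(5,p)$ of size $2(p^2-1)$.
\end{thm}

\begin{proof}
Let $x,y\in\mathcal X_p$. The six odd numbers $x_iy_i$ have product congruent to $1$ modulo $4$, so an even number of them are congruent to $3$. Therefore
\[
x\cdot y=\sum_{i=1}^6x_iy_i\equiv2\pmod4.
\]
If $p$ divides $x\cdot y$, then $x\cdot y$ is a non-zero multiple of $2p$. Since $x\cdot x=y\cdot y=2p$, the Cauchy--Schwarz inequality forces $y=\pm x$. Thus vectors with $y\ne\pm x$ define non-orthogonal, and in particular distinct, points of the quadric. So $\cO_p$ is a partial ovoid and, as $\mathcal X_p=-\mathcal X_p$, it has size $|\mathcal X_p|/2$.

By Theorem \ref{jacobi} there are $(p^2-1)/8$ solutions in positive odd integers. For each of them, exactly $32$ of the $64$ choices of signs give a vector of $\mathcal X_p$. Hence $|\mathcal X_p|=4(p^2-1)$.
\end{proof}

\begin{remark}
The use of a congruence together with the Cauchy--Schwarz inequality is due to Conway, Kleidman and Wilson \cite{CKW}, who obtained ovoids of $\cQ^+(7,p)$ from the lattice $E_8$. In fact $\cO_p$ is an exceptionally large section of one of their ovoids. We have not found it in the literature on $\cQ^-(5,q)$, although the sizes $16$ and $96$ were known for $p=3$ and $p=7$, see \cite{CF,Cool}.
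\end{remark}

In even characteristic we shall use the following small example. It is modelled on Dye's ovoid of $\cQ^+(7,8)$ \cite{Dye}, and we claim no novelty for it.

\begin{lem}\label{eight}
The quadric $\cQ^-(5,8)$ has a partial ovoid of size $126$.
\end{lem}

\begin{proof}
Let $Q(x)=\sum_{i<j}x_ix_j$ in six variables. Its polar form is
\[
B(x,y)=\Bigl(\sum x_i\Bigr)\Bigl(\sum y_i\Bigr)+x\cdot y,
\]
which is non-degenerate. The zeros of $Q$ over $\F_2$ are the $28$ vectors of weight $0,1,4$ or $5$. So $Q$ is elliptic over $\F_2$, and hence over $\F_8$.

Let $\alpha$, $\beta=\alpha^2$, $\gamma=\alpha^4$ be the roots of $X^3+X^2+1$. Take the $6$ unit vectors and the $120$ permutations of $(\alpha,\beta,\gamma,0,0,0)$. All of them have $Q(x)=0$ and $\sum x_i=1$, so it suffices to show that $x\cdot y\ne1$ for $x\ne y$. This is clear if $x$ or $y$ is a unit vector.

Otherwise, note that $1,\alpha^2,\beta^2,\gamma^2$ have trace $1$ over $\F_2$, while $\alpha\beta,\beta\gamma,\gamma\alpha$ have trace $0$. So $x\cdot y=1$ implies that $x_i=y_i\ne0$ for an odd number of indices, and thus for exactly one, since $x\ne y$. By symmetry we may suppose that the common entry is $\alpha$. All other non-zero terms of $x\cdot y$ then equal $\beta\gamma=\alpha^2+\alpha$. Hence $x\cdot y\in\{\alpha^2,\alpha\}$, a contradiction.
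\end{proof}

\section{Field extensions and cones over exterior sets}\label{sec5}

Throughout this section $s\ge2$, and $V$ is a $4$-dimensional space over $\F_{q^s}$ with an elliptic form $Q$. Given a non-zero $\F_q$-linear map $\lambda:\F_{q^s}\to\F_q$, the symbol $\perp$ will refer to the form $Q_\lambda$ of Lemma \ref{transfer}.

\begin{defn}
An $\F_q$-subspace $W$ of $V$ is a \emph{$\lambda$-vertex} if $\dim_{\F_q}W=2s-2$ and
\[
Q_\lambda(w)=0,\qquad Q(w)\ne0\qquad\text{for all }w\in W\setminus\{0\}.
\]
\end{defn}

For $\cE\subseteq V$, the \emph{cone} with vertex $W$ and base $\cE$ is the set
\[
\cK(W,\cE)=\{w+x:\ w\in W,\ x\in\cE\}.
\]
The next statement is the analogue of the cone theorem of \cite[Section 5]{DGL}.

\begin{thm}\label{cone}
Let $W$ be a $\lambda$-vertex and let $\Lambda$ be a complement of $W$ in $W^\perp$. Then $(\Lambda,Q_\lambda)$ is an elliptic space of dimension $4$ over $\F_q$. If $\cE\subseteq\Lambda$ is an exterior set with respect to $Q_\lambda$, then $\cK(W,\cE)$ is an exterior set with respect to $Q$, of size $q^{2s-2}|\cE|$.
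\end{thm}

\begin{proof}
The form $Q_\lambda$ is elliptic by Lemma \ref{transfer} and vanishes on $W$. So $\Lambda$ is elliptic, of dimension $4s-2(2s-2)=4$. The size of the cone follows from $W\cap\Lambda=\{0\}$. Let $v=w+x$ and $v'=w'+x'$ be distinct elements of the cone. There are two cases.
\begin{itemize}
\item[-] $x\ne x'$. Then $\lambda(Q(v-v'))=Q_\lambda(x-x')\ne0$, because $w-w'$ is a zero of $Q_\lambda$ orthogonal to $\Lambda$.
\item[-] $x=x'$. Then $v-v'$ is a non-zero vector of $W$.
\end{itemize}
In both cases $Q(v-v')\ne0$.
\end{proof}

It remains to find a vertex. Note that $Q$ restricted to $W$ is a system of $s-1$ quadratic forms over $\F_q$ with no common non-trivial zero. Hence $2s-2$ is the largest dimension that the Chevalley--Warning theorem allows.

Fix $\delta\in\F_q$ such that $X^2+X+\delta$ is irreducible over $\F_q$. Such an element exists because $x\mapsto x^2+x$ is not injective.

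\begin{lem}\label{choice}
There is an element $c$ with $\F_q(c)=\F_{q^s}$ such that exactly one of $X^2+X+\delta$ and $X^2+X+c$ is irreducible over $\F_{q^s}$.
\end{lem}

\begin{proof}
Let $R=\{-x^2-x:\ x\in\F_{q^s}\}$ be the set of those $c$ for which $X^2+X+c$ is reducible. Both $R$ and its complement in $\F_{q^s}$ have at least $(q^s-1)/2$ elements. If $s=2$, then $\F_q\subseteq R$ and any $c\notin R$ will do.

For $s\ge3$, we count the elements $c$ with $\F_q(c)\ne\F_{q^s}$. There are $q$ of them if $s=3$, and at most
\[
q+q^2+\cdots+q^{\lfloor s/2\rfloor}\le2q^{s/2}-2\le q^s/2-2
\]
if $s\ge4$. In both cases this is less than $(q^s-1)/2$. So $R$ and its complement each contain a generator of $\F_{q^s}$ over $\F_q$.
\end{proof}

\begin{thm}\label{vertex}
For all $q$ and all $s\ge2$, the space $V$ contains a $\lambda$-vertex for a suitable $\lambda$.
\end{thm}

\begin{proof}
Take $c$ as in Lemma \ref{choice} and put $\theta=(c-\delta)^{-1}$. Then $1,\theta,\ldots,\theta^{s-1}$ is a basis of $\F_{q^s}$ over $\F_q$. Let $\lambda$ be the coordinate of $\theta^{s-1}$ in this basis. Put $f(X,Y)=X^2+XY+\delta Y^2$ and consider on $\F_{q^s}^4$ the form
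\begin{equation}\label{form}
f(x_1,x_2)+\theta f(x_3,x_4)+x_4^2=f(x_1,x_2)+\theta\,(x_3^2+x_3x_4+cx_4^2).
\end{equation}
The two binary forms on the right are non-degenerate, since $4\delta\ne1$ and $c\notin\F_q$. Exactly one of them is elliptic over $\F_{q^s}$, by the choice of $c$. So \eqref{form} is elliptic, and we may assume that it is $Q$.

Let $W$ consist of the vectors $(g_1(\theta),g_2(\theta),g_3(\theta),g_4(\theta))$, where $g_i\in\F_q[X]$ and
\[
\deg g_1,\ \deg g_2\le\frac{s-2}2,\qquad\deg g_3,\ \deg g_4\le\frac{s-3}2,
\]
with the convention $\deg0=-\infty$. Its dimension is $2\lfloor s/2\rfloor+2\lfloor(s-1)/2\rfloor=2s-2$. The value of $Q$ at such a vector is $F_0(\theta)+F_1(\theta)$, where
\[
F_0=f(g_1,g_2),\qquad F_1=Xf(g_3,g_4)+g_4^2.
\]
As $f$ has no non-trivial zero over $\F_q$, a look at the leading coefficients gives
\[
\deg F_0=2\max\{\deg g_1,\deg g_2\},\qquad\deg F_1=2\max\{\deg g_3,\deg g_4\}+1.
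\]
When finite, the first degree is even and the second is odd. Hence, unless all the $g_i$ vanish, $F_0+F_1$ is a non-zero polynomial of degree at most $s-2$. Its value at $\theta$ is then a non-zero element of $\ker\lambda$.
\end{proof}

Theorems \ref{cone} and \ref{vertex}, together with Lemma \ref{dict}, give the following.

\begin{corollary}\label{monotone}
For every prime power $q$ and every $s\ge1$,
\[
\frac{\mu(2,q^s)-1}{q^{2s}}\ \ge\ \frac{\mu(2,q)-1}{q^2}.
\]
\end{corollary}

\begin{remark}
The closest earlier result known to us concerns the hyperbolic form and $s=2$. It is the lifting of spreads of $\PG(3,q)$ to spreads of $\PG(3,q^2)$ by Hiramine, Matsumoto and Oyama \cite{HMO}.
\end{remark}

\section{The class of partial spreads $\cS_T$}\label{sec6}

Lemma \ref{reduction} carries examples from $n=2$ to every $n\equiv2\pmod4$, but not to multiples of $4$. In this section $n$ is any even integer. We use three families of generators arranged in a triangle, which is the idea behind \eqref{old}. We twist them by a field automorphism and split them into norm classes, as in Andr\'e's spreads \cite{Andre} and in the codes of \cite{DGL}. A coherent choice of the classes will leave room for part of a fourth family.

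Let $\Tr$ and $\N$ be the trace and the norm of $\F_{q^n}$ over $\F_{q^2}$. Both commute with $x\mapsto x^q$ and are invariant under $x\mapsto x^{q^2}$. For $x,y\in\F_{q^n}^2$ write
\[
[x,y]=x_1y_2-x_2y_1,\qquad y^q=(y_1^q,y_2^q),\qquad\varphi(x,y)=\Tr([x,y^q]).
\]
The space $\F_{q^n}^2\times\F_{q^n}^2$ has dimension $2n$ over $\F_{q^2}$. As $\varphi$ is a non-degenerate sesquilinear form,
\[
H\bigl((x,y),(x',y')\bigr)=\varphi(x,y')+\varphi(x',y)^q
\]
is a non-degenerate Hermitian form on it. This will be our model of $\cH(2n-1,q^2)$.

Put $P_0=(1,0)$, $P_1=(0,1)$ and $P_2=(-1,-1)$, with indices taken modulo $3$. Then $P_0+P_1+P_2=0$ and $[P_i,P_{i+1}]=1$. For $a\in\F_{q^n}^*$ and $w\in\F_{q^n}\setminus\{0,1\}$, define
\begin{align*}
L_i(a)&=\bigl\{\bigl(u^{q^2}P_i+tP_{i+1},\ auP_i+a^qtP_{i+1}\bigr):\ u,t\in\F_{q^n}\bigr\},\\
M(w)&=\bigl\{\bigl(\xi\,(w^q,1),\ \eta\,(w,1)\bigr):\ \xi,\eta\in\F_{q^n}\bigr\}.
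\end{align*}

\begin{lem}\label{generators}
The sets $L_i(a)$ and $M(w)$ are generators.
\end{lem}

\begin{proof}
They are $\F_{q^2}$-subspaces of dimension $n$. Let $(x,y)$ and $(x',y')$ be the vectors of $L_i(a)$ with parameters $(u,t)$ and $(v,z)$. Then
\begin{align*}
\varphi(x,y')&=\Tr\bigl(a^{q^2}u^{q^2}z^q\bigr)-\Tr\bigl(a^qv^qt\bigr),\\
\varphi(x',y)^q&=\Tr\bigl((a^qv^qt)^{q^2}\bigr)-\Tr\bigl(a^{q^2}u^{q^2}z^q\bigr),
\end{align*}
and these add up to zero. For two vectors of $M(w)$ both terms of $H$ vanish, because $[(w^q,1),(w,1)^q]=0$.
\end{proof}

Let $U$ be the subgroup of order $q+1$ of $\F_{q^2}^*$. The map
\[
\psi:\ a\in\F_{q^n}^*\longmapsto\N(a)^{q-1}\in U
\]
is a surjective homomorphism with $\psi(-1)=1$. Consider also the permutations of $\F_{q^n}\setminus\{0,1\}$ given by
\[
\rho_0(w)=w,\qquad\rho_1(w)=\frac{w-1}w,\qquad\rho_2(w)=\frac1{1-w}.
\]
The vector $(w,1)$ is proportional to $\rho_i(w)P_i+P_{i+1}$ for each $i$. Since $\rho_0(w)\rho_1(w)\rho_2(w)=-1$, we have
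\begin{equation}\label{product}
\psi(\rho_0(w))\,\psi(\rho_1(w))\,\psi(\rho_2(w))=1.
\end{equation}

\begin{lem}\label{disjoint}
The following pairs of generators are disjoint:
\begin{itemize}
\item[1.] $L_i(a)$ and $L_i(b)$ if $a\ne b$, and $M(w)$ and $M(w')$ if $w\ne w'$;
\item[2.] $L_i(a)$ and $L_j(b)$ if $i\ne j$ and $\N(a)\ne\N(b)^q$;
\item[3.] $L_i(a)$ and $M(w)$ if $\psi(a)\ne\psi(\rho_i(w))$.
\end{itemize}
\end{lem}

\begin{proof}
1. The first component of a common vector of $L_i(a)$ and $L_i(b)$ determines $u$ and $t$. The second gives $(a-b)u=(a-b)^qt=0$. The claim on $M(w)$ is immediate.

2. The condition $\N(a)\ne\N(b)^q$ is symmetric in $a$ and $b$, so we may take $j=i+1$. Let a common vector have parameters $(u,t)$ in $L_i(a)$ and $(v,z)$ in $L_{i+1}(b)$. Substituting $P_{i+2}=-P_i-P_{i+1}$, we get
\[
u^{q^2}=-z,\qquad au=-b^qz,\qquad t=v^{q^2}-z,\qquad a^qt=bv-b^qz.
\]
The first two equations give $au=b^qu^{q^2}$. Taking norms, we find $u=0$, and so $z=0$. The other two now give $a^qv^{q^2}=bv$. Taking norms again, we find $v=0$, and so $t=0$.

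3. Put $\rho=\rho_i(w)$. The components of a vector of $M(w)$ are multiples of $\rho^qP_i+P_{i+1}$ and of $\rho P_i+P_{i+1}$, respectively. So a common vector satisfies
\[
u^{q^2}=\rho^qt,\qquad au=\rho a^qt.
\]
If it is non-zero, then $ut\ne0$. The first equation gives $\N(u/t)=\N(\rho)^q$ and the second gives $\N(u/t)=\N(\rho)\N(a)^{q-1}$. Hence $\psi(a)=\psi(\rho)$.
\end{proof}

Let $T\subset\F_{q^2}\setminus\F_q$ contain exactly one element of each pair $\{c,c^q\}$, and define
\[
\cS_T=\{L_i(a):\ i=0,1,2,\ \N(a)\in T\}\ \cup\ \{L_0(a):\ \N(a)\in\F_q^*\}.
\]

\begin{thm}\label{triangle}
The set $\cS_T$ is a partial spread of size
\[
\frac{3q+2}{2(q+1)}\,(q^n-1),
\]
and it can be extended by two further generators.
\end{thm}

\begin{proof}
No conjugate of an element of $T$ lies in $T\cup\F_q^*$. So the listed generators are pairwise disjoint, by parts 1 and 2 of Lemma \ref{disjoint}. Each value of the norm is taken $(q^n-1)/(q^2-1)$ times, hence
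\[
|\cS_T|=\frac{q^n-1}{q^2-1}\Bigl(3\cdot\frac{q^2-q}2+q-1\Bigr)=\frac{3q+2}{2(q+1)}\,(q^n-1).
\]
Finally, $\F_{q^n}^2\times\{0\}$ and $\{0\}\times\F_{q^n}^2$ are generators, disjoint from each other and from every $L_i(a)$.
\end{proof}

These two generators meet every $M(w)$. If we give them up, we can add a positive proportion of the $M(w)$ instead.

\begin{thm}\label{fourth}
For a suitable $T$, the set $\cS_T$ is contained in a partial spread of size at least
\[
\Bigl(\frac{13}8-\frac5{4(q+1)}\Bigr)(q^n-1).
\]
\end{thm}

\begin{proof}
Let $U'=U\setminus\{\pm1\}$. Choose $S\subset U'$ by picking one element from each pair $\{\zeta,\zeta^{-1}\}$, uniformly and independently at random. Conjugation of $c\in\F_{q^2}^*$ inverts $c^{q-1}$. So we obtain an admissible set $T$ by taking all $c$ with $c^{q-1}\in S$ and, if $q$ is odd, one element of each conjugate pair with $c^{q-1}=-1$. Then
\begin{equation}\label{used}
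\psi(a)\in S\cup\{\pm1\}\qquad\text{whenever }L_i(a)\in\cS_T.
\end{equation}

Call $w\in\F_{q^n}\setminus\{0,1\}$ \emph{regular} if the three elements $\zeta_i=\psi(\rho_i(w))$ lie in $U'$. For each $i$, at most $2(q^n-1)/(q+1)-1$ values of $w$ have $\zeta_i=\pm1$, because $\rho_i$ is injective and omits the value $1$. Hence the number of regular elements is at least
\[
q^n-2-3\Bigl(\frac{2(q^n-1)}{q+1}-1\Bigr)>\Bigl(1-\frac6{q+1}\Bigr)(q^n-1).
\]

Let $w$ be regular. No two of $\zeta_0,\zeta_1,\zeta_2$ are inverse to each other, since otherwise the third would equal $1$ by \eqref{product}. So, with probability at least $1/8$, none of them lies in $S$. It follows that for some $S$ this happens for at least one eighth of the regular elements. By \eqref{used} and Lemma \ref{disjoint}, all the corresponding generators $M(w)$ can be added to $\cS_T$. The claim follows from
\[
\frac{3q+2}{2(q+1)}+\frac18\Bigl(1-\frac6{q+1}\Bigr)=\frac{13}8-\frac5{4(q+1)}.\qedhere
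\]
\end{proof}

\section{The comparison with the known families}\label{sec7}

We first collect the bounds which hold for every even $n$ and in every characteristic.

\begin{thm}\label{mainA}
Let $n$ be even, let $m$ be the largest odd divisor of $n$ and put $r=q^m$. Then
\[
\mu(n,q)\ge\frac{3r+2}{2(r+1)}(q^n-1)+2\qquad\text{and}\qquad
\mu(n,q)\ge\Bigl(\frac{13}8-\frac5{4(r+1)}\Bigr)(q^n-1).
\]
In particular, $\mu(n,q)>\frac43q^n$.
\end{thm}

\begin{proof}
Apply Theorems \ref{triangle} and \ref{fourth} with $(n/m,r)$ in place of $(n,q)$, and then Lemma \ref{reduction}. For the last claim, note that $(3r+2)/(2r+2)\ge4/3$.
\end{proof}

If $n\equiv0\pmod4$, the first bound exceeds $q^n+2$ for every $q$, and this answers question (b). If $n\equiv2\pmod4$, then $r=q^{n/2}$ and the first bound is exactly \eqref{old}. The second one becomes $(13r^2-10r-3)/8$, which exceeds both \eqref{old} and $(3q^n+1)/2$ as soon as $r\ge11$. This answers question (a) in all characteristics. The cones give larger constants.

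\begin{thm}\label{mainB}
Let $n\equiv2\pmod4$. Then $\mu(n,q)\ge\kappa q^n+1$, where
\[
\kappa=\begin{cases}
2-3/p^2&\text{if $q$ is a power of a prime $p\equiv3\pmod4$},\\
47/25&\text{if $q$ is a power of $5$},\\
125/64&\text{if $q^{n/2}$ is a power of $8$}.
\end{cases}
\]
In particular, $\limsup_{q\to\infty}\mu(n,q)/q^n\ge2$.
\end{thm}

\begin{proof}
Let $q_0$ be $p$, $5$ or $8$, respectively, so that $q^{n/2}$ is a power of $q_0$. By Lemma \ref{reduction} and Corollary \ref{monotone},
\[
\mu(n,q)-1\ \ge\ \mu(2,q^{n/2})-1\ \ge\ \frac{\mu(2,q_0)-1}{q_0^2}\,q^n.
\]
Now $\mu(2,p)\ge2(p^2-1)$ and $\mu(2,8)\ge126$ by Theorem \ref{six}, Lemma \ref{eight} and Lemma \ref{dict}, while $\mu(2,5)\ge48$ by \eqref{five}. The last claim follows by letting $p$ grow.
\end{proof}

By Lemma \ref{code}, both theorems give $n$-codes which exceed the additive bound $q^n$ by a constant factor. For minimum distance $2$, a standard product argument multiplies these factors.

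\begin{corollary}
For every $n\ge2$ there is a $2$-code of Hermitian matrices of order $n$ over $\F_{q^2}$ whose size is the additive bound $q^{n(n-1)}$ multiplied by
\[
\Bigl(\frac{\mu(2,q)-1}{q^2}\Bigr)^{\lfloor n/2\rfloor}.
\]
This factor is at least $(2-3/p^2)^{\lfloor n/2\rfloor}$ if $q$ is a power of a prime $p\equiv3\pmod4$.
\end{corollary}

\begin{proof}
Let $k=\lfloor n/2\rfloor$ and let $\mathcal C$ be a largest $2$-code of order $2$. Take all Hermitian matrices whose $k$ consecutive diagonal blocks of order $2$ lie in $\mathcal C$ and, if $n$ is odd, whose last diagonal entry is zero. There are $|\mathcal C|^kq^{n^2-n-2k}$ of them. A Hermitian matrix of rank one has a non-zero diagonal entry. So a difference of rank one would have one of the $k$ blocks of rank one, which is impossible.
\end{proof}

\begin{remark}
A wide gap remains between these bounds and those of Subsection 2.2. In particular, we do not know whether $\mu(2,q)/q^2$ is bounded. By Corollary \ref{monotone}, any improvement over a single field, even one found by computer, passes to all extensions of that field.
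\end{remark}

\end{document}
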